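\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title[Symplectic birational invariance of the Kodaira dimension]
{On symplectic birational invariance of the Kodaira dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\mult}{\operatorname{mult}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove that a smooth projective variety which is symplectically birational to a Calabi--Yau manifold has Kodaira dimension zero, and that one which is symplectically birational to a canonically polarized manifold is of general type. This holds in every dimension, and the blow-ups involved need not be holomorphic. The key result is that, on any non-uniruled smooth projective variety, the divisor classes detected by genus zero Gromov--Witten invariants lie in the span of the components of Nakayama's negative part of the canonical divisor. The proof does not use minimal models.
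\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Iitaka's program decomposes algebraic varieties into pieces of three types, on which the canonical class is negative, trivial, or positive. It raises two basic questions about the Kodaira dimension $\kappa$: how it behaves in fibrations, and how much of the structure of a variety is needed to determine it. Fujino \cite{fujino} reduced the first question to abundance by means of Nakayama's numerical Kodaira dimension $\kappa_\sigma$, and proofs of subadditivity and abundance have recently been announced in \cite{oai1, oai2}. Here we apply Nakayama's theory to the second question.

For surfaces, $\kappa$ depends only on the underlying smooth manifold \cite{fq}. In higher dimensions this fails badly, since a Fano manifold can be diffeomorphic to a canonically polarized one \cite{cl}. The natural structure to keep is therefore the symplectic one.

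We call two closed symplectic manifolds {\em symplectically birational} if they are joined by a finite chain of symplectomorphisms, symplectic blow-ups, and symplectic blow-downs. If deformations of the symplectic form are also allowed, we call them {\em deformation birational} (cf.~\cite{gs, hlr, lr}). A smooth projective variety is always equipped with a K\"ahler form.

\begin{conj}\label{conj1.1}
Deformation birational smooth projective varieties have the same Kodaira dimension.
\end{conj}

Koll\'ar \cite{kollar}, Ruan \cite{ruan}, and Hu--Li--Ruan \cite{hlr} proved that uniruledness is invariant under this relation. For non-uniruled varieties much less is known. Deformations of threefolds are studied by Wu \cite{wu} through extremal contractions. The obstacle in higher dimensions is that a minimal model has singularities, which are not classified and which carry no Gromov--Witten theory.

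Our main result treats the three basic types in all dimensions. For a symplectic manifold $M$ we put $K_M=-c_1(M)\in H^2(M,\mathbb R)$.

\begin{thm}[Main theorem]\label{thm1.2}
Let $(M,\omega)$ be a closed symplectic manifold such that $K_M=\lambda[\omega]$ for some $\lambda\in\mathbb R$. Let $X$ be a smooth projective variety which is symplectically birational to $(M,\omega)$. Then
$$
\kappa(X)=\kappa_\sigma(X)=
\begin{cases}
-\infty & \text{if }\lambda<0,\\
0 & \text{if }\lambda=0,\\
\dim X & \text{if }\lambda>0.
\end{cases}
$$
\end{thm}

Neither $M$ nor the intermediate manifolds are required to be K\"ahler, and nothing is assumed about the singularities of a minimal model of $X$. The statement is already nontrivial when $X$ is symplectomorphic to a single blow-up of $M$. Indeed, the exceptional locus is then only a symplectic submanifold of $X$, with no evident relation to the complex structure.

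In two cases we can also allow arbitrary deformations.

\begin{thm}\label{thm1.3}
Let $X$ be a smooth projective variety which is deformation birational to a closed symplectic manifold $M$.
\begin{itemize}
\item[(i)] If $K_M=0$, then $\kappa(X)=0$.
\item[(ii)] If $M$ is a smooth projective variety with $b_2(M)=1$, then $\kappa(X)=\kappa(M)$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor1.4}
Conjecture \ref{conj1.1} holds as soon as one of the two varieties is birational to a smooth projective variety with numerically trivial canonical divisor, or to a smooth complete intersection of dimension at least three in a projective space.
\end{cor}

These results come from a comparison of two subspaces of $H^2$. The first one, $\mathcal E(M)\subset H^2(M,\mathbb R)$, is spanned by the divisor classes that rational curves sweep out in the sense of Gromov--Witten theory (Definition \ref{def2.3}). It is invariant under deformations of the symplectic form. The second one, $\Sigma(X)$, is defined when $K_X$ is pseudo-effective. It is spanned by the components of the negative part $N_\sigma(K_X)$ of Nakayama's $\sigma$-decomposition.

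\begin{thm}\label{thm1.5}
Let $X$ be a non-uniruled smooth projective variety. Then
$$\mathcal E(X)\subset \Sigma(X).$$
\end{thm}

Note that $X$ may contain many uniruled divisors outside $N_\sigma(K_X)$. Their rulings may be joined to $K_X$-negative curves, so that the virtual dimension is as large as we like. Theorem \ref{thm1.5} says that such configurations never produce a new divisor class.

\begin{thm}\label{thm1.6}
Let $\pi:\widetilde M\to M$ be the blow-up of a closed symplectic manifold along a connected symplectic submanifold of real codimension at least four, and let $E$ be the exceptional divisor. Then
$$\mathcal E(\widetilde M)=\pi^*\mathcal E(M)\oplus\mathbb R[E].$$
\end{thm}

\begin{rem}\label{rem1.7}
We do not prove Conjecture \ref{conj1.1} in full. We do not treat the values $0<\kappa<\dim X$, and in each of our applications one side has a smooth model of the required type. For $\kappa_\sigma=0$, the only missing statement is the reverse inclusion in Theorem \ref{thm1.5} (see Remark \ref{rem5.3}).
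\end{rem}

\begin{rem}
The proof of Theorem \ref{thm1.6} adapts the correspondence between absolute and relative invariants due to Maulik--Pandharipande \cite{mp} and Hu--Li--Ruan \cite{hlr}. The latter authors apply it to the class of a point, and we apply it to classes of curves. Theorem \ref{thm1.5} is in the spirit of Gathmann's vanishing theorem for blow-ups \cite{gathmann}. Perturbing an almost complex structure away from a fixed subvariety is a standard device (see, for example, \cite{cm}). A non-integrable structure is also used in \cite{atoms} to show the vanishing of invariants of negative canonical degree with certain pulled back insertions. Our point is to keep the structure integrable near the base locus of $K_X+\varepsilon A$, where $A$ is ample and $\varepsilon$ depends on the curve class. This is what allows us to avoid minimal models.
\end{rem}

The paper is organized as follows. Section \ref{sec2} collects the facts we need on the $\sigma$-decomposition and on Gromov--Witten invariants. Theorem \ref{thm1.5} is proved in Section \ref{sec3} and Theorem \ref{thm1.6} in Section \ref{sec4}. In Section \ref{sec5} we deduce the results on the Kodaira dimension.

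Varieties are defined over $\mathbb C$. Symplectic manifolds are closed, connected, and of real dimension $2n\geq 4$, and blow-up centers are closed submanifolds. Cohomology has real coefficients unless otherwise stated.

\section{Preliminaries}\label{sec2}

\begin{say}[Nakayama's $\sigma$-decomposition]\label{say2.1}
Let $X$ be a smooth projective variety and $\Gamma$ a prime divisor on $X$. For a big $\mathbb R$-divisor $D$, put
$$\sigma_\Gamma(D)=\inf\{\mult_\Gamma D' \mid 0\leq D'\equiv D\}.$$
For a pseudo-effective $D$, put $\sigma_\Gamma(D)=\lim_{\varepsilon\downarrow0}\sigma_\Gamma(D+\varepsilon A)$, where $A$ is ample. The function $\sigma_\Gamma$ depends only on the numerical class. It is homogeneous and subadditive, it vanishes on nef classes, and $\sigma_\Gamma(D)\leq\mult_\Gamma D$ when $D$ is effective. The sum
$$N_\sigma(D)=\sum_\Gamma\sigma_\Gamma(D)\Gamma$$
is finite. The divisor $P_\sigma(D)=D-N_\sigma(D)$ is pseudo-effective, and $\sigma_\Gamma(P_\sigma(D))=0$ for every $\Gamma$. See \cite[III.\S1]{nakayama} and \cite{boucksom}.

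We will use the following results.
\begin{itemize}
\item[(a)] $X$ is not uniruled if and only if $K_X$ is pseudo-effective \cite{bdpp}.
\item[(b)] If $P_\sigma(K_X)\equiv0$, then $\kappa_\sigma(X)=0$, and conversely \cite[V.1.12]{nakayama}. In this case $\kappa(X)=0$ (see \cite[V.\S4]{nakayama} and \cite{kawamata}).
\item[(c)] Let $D$ be a big $\mathbb Q$-divisor and $A$ an ample $\mathbb Q$-divisor. If $\Gamma$ is contained in the stable base locus of $D+A$, then $\sigma_\Gamma(D)>0$ \cite[Proposition 2.8]{elmnp}.
\end{itemize}
When $K_X$ is pseudo-effective, $\Sigma(X)\subset H^2(X)$ denotes the span of the classes of the prime divisors $\Gamma$ with $\sigma_\Gamma(K_X)>0$.
\end{say}

\begin{say}[Gromov--Witten invariants]\label{say2.2}
Let $(M,\omega)$ be a symplectic manifold. For $\beta\in H_2(M,\mathbb Z)$, $\alpha_i\in H^*(M)$, and $a_i\geq0$, we write
$$\langle\tau_{a_1}\alpha_1,\dots,\tau_{a_m}\alpha_m\rangle^M_\beta$$
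for the connected genus zero descendant invariant (see \cite{fo, lt, ruan}). It can be computed with any $\omega$-tame almost complex structure $J$, and it does not change when $\omega$ is deformed. It vanishes if the Poincar\'e dual of some $\alpha_i$ is represented by a cycle which is disjoint from the images of all genus zero stable $J$-holomorphic maps of class $\beta$.

\begin{defn}\label{def2.3}
A class $\xi\in H^*(M)$ is {\em inert} if
$$\langle\tau_a\xi,\tau_{a_1}\alpha_1,\dots,\tau_{a_m}\alpha_m\rangle^M_\beta=0$$
for all $\beta\neq0$, all $m\geq0$, and all $a$, $a_i$, $\alpha_i$. We denote by $\mathcal N(M)\subset H^{2n-2}(M)$ the subspace of inert classes, and by $\mathcal E(M)\subset H^2(M)$ its annihilator for the Poincar\'e pairing.
\end{defn}

The theorem of Koll\'ar and Ruan \cite[Theorem 4.2.10]{kollar}, \cite{ruan} says that a uniruled smooth projective variety has a nonzero genus zero invariant with $\beta\neq0$ and a point insertion. So its point class is not inert.

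We also need the usual transversality theorem \cite[Sections 3.1 and 3.2]{ms}. Let $J_0$ be a tame almost complex structure and let $U_0\subset M$ be open. There are tame structures $J$ arbitrarily close to $J_0$, and equal to $J_0$ outside $U_0$, for which all simple $J$-holomorphic spheres meeting $U_0$ are regular. For such a $J$, those spheres of class $\beta$, with one marked point and up to reparametrization, form a manifold of real dimension
\begin{equation}\label{eq2.1}
2n-4-2K_M\cdot\beta .
\end{equation}
\end{say}

\begin{say}[The degeneration formula]\label{say2.4}
Let $\iota:Z\hookrightarrow M$ be a connected symplectic submanifold of real codimension $2r\geq2$, with normal bundle $N$. Let $\pi:\widetilde M\to M$ be the blow-up along $Z$, with exceptional divisor $E=\mathbb P(N)$. If $r=1$, then $\widetilde M=M$ and $E=Z$. We have
\begin{equation}\label{eq2.2}
K_{\widetilde M}=\pi^*K_M+(r-1)[E],\qquad
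[\widetilde\omega]=\pi^*[\omega]-b[E]
\end{equation}
for some $b>0$. Put $Q=\mathbb P(N\oplus\mathbb C)$. It contains $Z$ as the zero section and $E$ as the divisor at infinity. We write $p$ for both projections $Q\to Z$ and $E\to Z$, and $h\in H^2(E)$ for the relative hyperplane class. Thus $H^*(E)$ is a free $H^*(Z)$-module with basis $1,h,\dots,h^{r-1}$.

The manifold $M$ is the symplectic sum of $\widetilde M$ and $Q$ along $E$. We use the degeneration formula \cite{li-ruan, ip, junli} in the form given in \cite{hlr}. It expresses an invariant of $M$ of class $\beta\neq0$ as a sum over bipartite trees, with positive coefficients, of products of connected genus zero relative invariants of $(\widetilde M,E)$ and $(Q,E)$, one for each vertex. An edge is a contact point with $E$. It has a contact order, and the diagonal class of $E$ is inserted along it. The curve classes of the vertices, pushed forward to $M$ by $\pi$ or by $\iota\circ p$, add up to $\beta$. The insertions are distributed over the vertices, and we may treat each of them in one of two ways.
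\begin{itemize}
\item[(A)] Any class $\alpha\in H^*(M)$ may be inserted as $\pi^*\alpha$ on $\widetilde M$ and as $p^*(\alpha|_Z)$ on $Q$.
\item[(B)] A class $\iota_*\theta$, where $\theta\in H^*(Z)$, may be inserted as $0$ on $\widetilde M$ and as the push-forward of $\theta$ from the zero section on $Q$.
\end{itemize}

We choose the almost complex structure on $Q$ so that $p$ is pseudo-holomorphic and has standard fibers. Then the class of a $Q$-vertex with a nonzero invariant has nonnegative $\omega$-area in $M$. The area is zero only for a multiple of the class of a line in a fiber.

Consider a $Q$-vertex whose class is $d$ times a line, which has a single contact point, of order $d$, and which carries insertions $\tau_{k_i}(\iota_*\theta_i)$, $i\in I$, of type (B). Push its virtual class, capped with the insertions, forward to $E$ by the contact point. All marked points lie over the same point of $Z$, so a dimension count shows that the result has the form
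\begin{equation}\label{eq2.3}
\pm\, p^*\Bigl(\prod_{i\in I}\theta_i\Bigr)\Delta,\qquad
\Delta\in H^{2e}(E),\quad e=1-rd+\sum_{i\in I}(k_i+r-1).
\end{equation}
Suppose that there is just one insertion, with exponent $k=r(d-1)+c$ and $0\leq c<r$. Then $e=c$, and the coefficient of $h^c$ in $\Delta$ is the relative invariant
\begin{equation}\label{eq2.4}
\bigl\langle\tau_k[\mathrm{pt}]\,\big|\,(d,h^{r-1-c})\bigr\rangle^{\mathbb P^r,\mathbb P^{r-1}}_d\neq0 .
\end{equation}
This number is computed in \cite[Section 7]{hlr}. For $r=1$, see also \cite{mp}.
\end{say}

\section{Gromov--Witten invariants and the $\sigma$-decomposition}\label{sec3}

In this section $X$ is a smooth projective variety of dimension $n$, with complex structure $J_0$. We fix an ample divisor $A$ and a K\"ahler form $\omega$ in the class $c_1(A)$.

The first lemma says that a linear system remains almost nonnegative on curves when $J_0$ is perturbed away from its base locus.

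\begin{lem}\label{lem3.1}
Let $L$ be a line bundle on $X$ with base locus $B\neq X$. Let $U_0$ be a relatively compact open subset of $X\setminus B$ and let $\delta>0$. Let $J$ be an $\omega$-tame almost complex structure which is equal to $J_0$ outside $U_0$ and is sufficiently $C^0$-close to $J_0$. Then every $J$-holomorphic map $u:\mathbb P^1\to X$ whose image meets $U_0$ satisfies
$$\deg u^*L\geq-\delta\int_{\mathbb P^1}u^*\omega .$$
\end{lem}

\begin{proof}
Take a basis $s_0,\dots,s_q$ of $H^0(X,L)$ and a smooth hermitian metric on $L$ with Chern form $\eta_0$. On $X\setminus B$, put
$$\varphi=\log\sum_i|s_i|^2,\qquad \eta=\eta_0+dd^c\varphi,$$
where $d^c$ is defined by $J_0$ and $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\overline\partial$. The form $\eta$ is the pull-back of the Fubini--Study form, so $\eta(v,J_0v)\geq0$ for all tangent vectors $v$. Since $\overline{U_0}$ is compact, we have
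\begin{equation}\label{eq3.1}
\eta(v,Jv)\geq-\delta\,\omega(v,Jv)\quad\text{on }X\setminus B
\end{equation}
whenever $J$ is close enough to $J_0$ and equal to $J_0$ outside $U_0$.

The map $u$ is holomorphic in the ordinary sense on a neighborhood of $u^{-1}(B)$. Hence the set of non-isolated points of $u^{-1}(B)$ is open and closed in $\mathbb P^1$. It is not all of $\mathbb P^1$, because the image of $u$ meets $U_0$. So $u^{-1}(B)$ is finite.

Let $x\in u^{-1}(B)$ and let $z$ be a local coordinate at $x$. The sections $u^*s_i$ are holomorphic near $x$. If $\nu_x>0$ is the least of their orders of vanishing, then $\varphi\circ u-\nu_x\log|z|^2$ is smooth near $x$. We apply Stokes' theorem to the one-form $u^*d^c\varphi$ on the complement of small discs around these points, and let the discs shrink. This gives
$$\deg u^*L=\int_{\mathbb P^1\setminus u^{-1}(B)}u^*\eta+\sum_{x\in u^{-1}(B)}\nu_x .$$
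Since $u$ is $J$-holomorphic, \eqref{eq3.1} implies $u^*\eta\geq-\delta\,u^*\omega$. The lemma follows.
\end{proof}

Theorem \ref{thm1.5} is a consequence of the following geometric statement.

\begin{prop}\label{prop3.2}
Assume that $K_X$ is pseudo-effective. Let $\gamma\in H_2(X,\mathbb Q)$ satisfy $\Gamma\cdot\gamma=0$ for every component $\Gamma$ of $N_\sigma(K_X)$, and let $\Lambda>0$. Then there are an $\omega$-tame almost complex structure $J$ and a smooth map $g:S\to X$ from a closed oriented surface such that:
\begin{itemize}
\item[(i)] $g_*[S]$ is a positive multiple of $\gamma$;
\item[(ii)] no nonconstant $J$-holomorphic sphere of area at most $\Lambda$ meets $g(S)$.
\end{itemize}
\end{prop}

\begin{proof}
{\em Step 1. We move $\gamma$ off a base locus.}
Choose a rational number $\varepsilon>0$ with $\varepsilon\Lambda<1/2$. The divisor $K_X+\varepsilon A$ is big. Let $B$ be its stable base locus. We take $m>0$ such that $L=m(K_X+\varepsilon A)$ is Cartier and has base locus $B$ as a set. If $\Gamma\subset B$ is a prime divisor, then \ref{say2.1}(c) gives
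$$0<\sigma_\Gamma\bigl(K_X+\tfrac\varepsilon2A\bigr)\leq\sigma_\Gamma(K_X).$$
Thus $\Gamma\cdot\gamma=0$.

Consider the exact sequence
$$H_2(X\setminus B,\mathbb Q)\longrightarrow H_2(X,\mathbb Q)\longrightarrow H_2(X,X\setminus B;\mathbb Q)\simeq H^{2n-2}(B,\mathbb Q).$$
The last group has a basis indexed by the prime divisors contained in $B$, and the second map records the intersection numbers with them. Therefore $\gamma$ comes from $X\setminus B$. A positive multiple of $\gamma$ is then represented by a smooth map $g:S\to X\setminus B$. We fix a relatively compact open subset $U_0$ of $X\setminus B$ containing $g(S)$.

\smallskip
{\em Step 2. We choose $J$.}
Choose $\delta>0$ with $\delta\Lambda/m<1/2$. By \ref{say2.2}, there is a structure $J$ to which Lemma \ref{lem3.1} applies, and for which all simple spheres meeting $U_0$ are regular. Let $u$ be a $J$-holomorphic sphere which meets $U_0$ and whose class $\beta$ has area $A\cdot\beta\leq\Lambda$. Then
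$$K_X\cdot\beta=\frac1mL\cdot\beta-\varepsilon A\cdot\beta
\geq-\frac{\delta\Lambda}m-\varepsilon\Lambda>-1 .$$
Since $K_X\cdot\beta$ is an integer, we obtain $K_X\cdot\beta\geq0$.

\smallskip
{\em Step 3. We move $g$ off the spheres.}
By Step 2 and \eqref{eq2.1}, the simple $J$-holomorphic spheres of area at most $\Lambda$ which meet $U_0$ sweep out the union of the images of countably many smooth maps from manifolds of dimension at most $2n-4$. After a small perturbation, $g$ is transverse to all these maps and still has its image in $U_0$. Since $(2n-4)+2<2n$, the set $g(S)$ is disjoint from their images. Finally, every nonconstant $J$-holomorphic sphere covers a simple one, which has the same image and no larger area. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.5}]
By \ref{say2.1}(a), $K_X$ is pseudo-effective. All K\"ahler forms on $X$ are deformation equivalent, so we may compute with $\omega$.

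Let $\gamma$ be as in Proposition \ref{prop3.2} and let $\xi$ be its Poincar\'e dual. Given $\beta\neq0$, we apply the proposition with a positive number $\Lambda\geq A\cdot\beta$. The image of a genus zero stable $J$-holomorphic map of class $\beta$ is a union of nonconstant spheres of area at most $\Lambda$, because its domain is connected and $\beta\neq 0$. Hence this image is disjoint from $g(S)$. By \ref{say2.2}, all invariants of class $\beta$ with an insertion $\tau_a\xi$ vanish. So $\xi$ is inert.

The subspace $\Sigma(X)$ is defined over $\mathbb Q$, so such classes $\xi$ span its annihilator. Therefore $\Sigma(X)^\perp\subset\mathcal N(X)$, that is, $\mathcal E(X)\subset\Sigma(X)$.
\end{proof}

\section{Symplectic blow-ups}\label{sec4}

We use the notation of \ref{say2.4}. The argument for the next proposition follows \cite{mp, hlr}. We give it because we need a distinguished insertion other than the point class.

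\begin{prop}\label{prop4.1}
Let $r\geq1$, and let $\xi\in H^*(M)$ be a class of even degree with $\xi|_Z=0$. Then $\xi$ is inert if and only if all connected genus zero relative invariants
\begin{equation}\label{eq4.1}
\bigl\langle\tau_a\pi^*\xi,\tau_{a_1}\pi^*\alpha_1,\dots,\tau_{a_m}\pi^*\alpha_m\,\big|\,\mu\bigr\rangle^{\widetilde M,E}_\beta,\qquad\beta\neq0,
\end{equation}
vanish. Here $\alpha_i\in H^*(M)$, and $\mu$ is any list, possibly empty, of contact orders with classes in $H^*(E)$.
\end{prop}

\begin{proof}
We always insert $\xi$ and the $\alpha_i$ by rule (A). Since $\xi|_Z=0$, in a nonzero term of the degeneration formula $\xi$ lies on an $\widetilde M$-vertex, which we call the {\em root}. If the total class is nonzero, then so is the class of the root. Indeed, a root of class zero has no contact points, and is therefore the whole tree. So the factor of the root has the form \eqref{eq4.1}. This proves the ``if'' part.

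Conversely, assume that some invariant \eqref{eq4.1} is nonzero. We will find a nonzero invariant of $M$ with an insertion $\tau_a\xi$.

\smallskip
{\em Step 1. We choose a minimal relative invariant.}
By multilinearity, it is enough to consider contact conditions of the form $(d,p^*\theta\cdot h^c)$, where $\theta\in H^*(Z)$ is homogeneous and $0\leq c<r$. We define the {\em weight} of this condition to be $r(d-1)+c$. The weight determines $d$ and $c$. We call the condition {\em trivial} if $r=d=1$ and $\theta\in H^0(Z)$, and in that case we normalize $\theta=1$.

To an invariant \eqref{eq4.1} we attach the quadruple
$$\bigl(\omega(\pi_*\beta),\ m,\ l,\ w\bigr),$$
where $l$ is the number of nontrivial conditions in $\mu$ and $w$ is the sum of their weights. If the invariant is nonzero, then $E\cdot\beta\geq0$, so \eqref{eq2.2} gives
\begin{equation}\label{eq4.2}
\omega(\pi_*\beta)\geq\widetilde\omega(\beta)>0 .
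\end{equation}
By Gromov compactness, only finitely many such classes $\beta$ have $\omega(\pi_*\beta)$ below a given bound. Hence there is a nonzero invariant $R$ of the form \eqref{eq4.1} whose quadruple is lexicographically minimal.

Let $(d_i,p^*\theta_i\cdot h^{c_i})$, $1\leq i\leq l$, be the nontrivial conditions of $R$, and let $k_i$ be their weights. We put
$$I=\bigl\langle\tau_a\xi,\tau_{a_1}\alpha_1,\dots,\tau_{a_m}\alpha_m,
\tau_{k_1}(\iota_*\theta_1),\dots,\tau_{k_l}(\iota_*\theta_l)\bigr\rangle^M_{\pi_*\beta}.$$
Note that $\pi_*\beta\neq0$ by \eqref{eq4.2}. We compute $I$ by the degeneration formula, using rule (B) for the last $l$ insertions.

\smallskip
{\em Step 2. We determine the shape of a nonzero term.}
Measure areas in $M$. By minimality, the root has area at least $\omega(\pi_*\beta)$. Any other $\widetilde M$-vertex has positive area, as in \eqref{eq4.2}, and any $Q$-vertex has nonnegative area. It follows that the root is the only $\widetilde M$-vertex, and that the class of every $Q$-vertex is a multiple of a line in a fiber. Since the graph is a tree, every $Q$-vertex has exactly one contact point. By the minimality of $m$, all the $\alpha_i$ lie on the root. Thus each $Q$-vertex imposes on the root a contact condition whose class is of the form \eqref{eq2.3}.

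A $Q$-vertex without insertions has $e=1-rd$. So it contributes zero unless $r=d=1$, and in that case it imposes the trivial condition, with coefficient one. The root therefore has at most $l$ nontrivial conditions. By the minimality of $l$, it has exactly $l$, and the insertions $\tau_{k_i}(\iota_*\theta_i)$ lie on distinct $Q$-vertices.

Let $d$ be the contact order of the vertex carrying $\tau_{k_i}(\iota_*\theta_i)$. For this vertex $e=k_i-r(d-1)$. Expanding $\Delta$ in the basis $1,h,\dots,h^{r-1}$, we obtain conditions of weights
$$r(d-1)+c\leq r(d-1)+e=k_i .$$
By the minimality of $w$, only the conditions of weight exactly $k_i$ contribute. For them $d=d_i$ and $c=e=c_i$. By \eqref{eq2.4}, the condition imposed on the root is a nonzero multiple of $(d_i,p^*\theta_i\cdot h^{c_i})$.

\smallskip
{\em Step 3. We conclude.}
The class $\beta'$ of the root satisfies $\pi_*\beta'=\pi_*\beta$. If $r=1$, this means that $\beta'=\beta$, and the number of trivial conditions is $E\cdot\beta-\sum d_i$, as in $R$. If $r\geq2$, there are no trivial conditions, so $E\cdot\beta'=\sum d_i=E\cdot\beta$, and again $\beta'=\beta$. Hence exactly one tree contributes, and $I$ is a nonzero multiple of $R$. So $\xi$ is not inert.
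\end{proof}

\begin{cor}\label{cor4.2}
Let $r\geq2$, and let $\xi\in H^{2n-2}(M)$ or $\xi\in H^{2n}(M)$. Then $\xi$ is inert on $M$ if and only if $\pi^*\xi$ is inert on $\widetilde M$.
\end{cor}

For the point class this is due to Hu--Li--Ruan \cite{hlr}.

\begin{proof}
Since $\dim_{\mathbb R}Z\leq2n-4$, we have $\xi|_Z=0$, and hence $(\pi^*\xi)|_E=0$.

Assume that $\pi^*\xi$ is inert. Proposition \ref{prop4.1}, applied to $E\subset\widetilde M$, shows that all invariants \eqref{eq4.1} vanish. The same proposition, applied to $Z\subset M$, then shows that $\xi$ is inert.

Assume that $\xi$ is inert, so that all invariants \eqref{eq4.1} vanish. The space $H^*(\widetilde M)$ is spanned by classes pulled back from $M$ and classes pushed forward from $E$. We apply the degeneration formula for $E\subset\widetilde M$ to an invariant of $\widetilde M$ of nonzero class with an insertion $\tau_a\pi^*\xi$. We use rule (A) for classes of the first kind and rule (B) for classes of the second kind. Every term then vanishes or has a factor of the form \eqref{eq4.1}. So $\pi^*\xi$ is inert.
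\end{proof}

\begin{lem}\label{lem4.3}
Let $r\geq2$. If $\widetilde\xi\in H^{2n-2}(\widetilde M)$ is inert, then $\int_E\widetilde\xi=0$.
\end{lem}

\begin{proof}
This is the standard count of exceptional lines. Let $\ell$ be the class of a line in a fiber of $p:E\to Z$. By deformation invariance, we may assume that its area $b$ is very small. We take $J$ of the standard form near $E$, defined by a fixed tame structure on $Z$ and a unitary connection on $N$. Then $E$ is $J$-holomorphic and $p$ is pseudo-holomorphic.

Since $E\cdot\ell=-1$, a stable map of class $\ell$ has a nonconstant component in $E$. A sphere in $E$ which is not contained in a fiber has area bounded below by a positive constant independent of small $b$. So this component lies in a fiber, where it has area at least $b$. It follows that the image of the stable map is a line in a fiber, covered once.

These lines are regular. Indeed, the linearized operator is triangular, and its diagonal terms are the Cauchy--Riemann operators of $T_{\mathbb P^{r-1}}|_{\mathbb P^1}$, $\mathcal O^{\oplus(n-r)}$, and $\mathcal O(-1)$, all of which are surjective. The class $(-[E])^{r-1}$ restricts to the point class on each fiber, and two distinct points of a fiber lie on a unique line. Therefore
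$$\bigl\langle\widetilde\xi,(-[E])^{r-1}\bigr\rangle^{\widetilde M}_\ell=\int_E\widetilde\xi .$$
The left hand side is zero because $\widetilde\xi$ is inert.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.6}]
We have $H^2(\widetilde M)=\pi^*H^2(M)\oplus\mathbb R[E]$, and the annihilator of $[E]$ in $H^{2n-2}(\widetilde M)$ is $\pi^*H^{2n-2}(M)$. By Lemma \ref{lem4.3} and Corollary \ref{cor4.2}, we obtain $\mathcal N(\widetilde M)=\pi^*\mathcal N(M)$. Taking annihilators gives the theorem.
\end{proof}

\section{Invariance of the Kodaira dimension}\label{sec5}

For a symplectic manifold $M$, we put
$$\overline H{}^2(M)=H^2(M)/\mathcal E(M).$$
The results of Section \ref{sec4} can be summarized as follows.

\begin{prop}\label{prop5.1}
Let $(M,\omega)$ and $(M',\omega')$ be deformation birational. Then the point class is inert on $M$ if and only if it is inert on $M'$, and there is an isomorphism
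$$\overline H{}^2(M)\simeq\overline H{}^2(M')$$
which sends $K_M$ to $K_{M'}$. If they are symplectically birational, we can choose it so that it also sends $[\omega]$ to $[\omega']$.
\end{prop}

\begin{proof}
It suffices to treat one step of a chain, and we may assume that centers are connected. For a blow-up, use Corollary \ref{cor4.2}, Theorem \ref{thm1.6}, and \eqref{eq2.2}. A deformation changes neither the canonical class nor the Gromov--Witten invariants.
\end{proof}

The next lemma reads off the Kodaira dimension from the class of $K_X$ modulo $\Sigma(X)$.

\begin{lem}\label{lem5.2}
Let $X$ be a smooth projective variety such that $K_X$ is pseudo-effective.
\begin{itemize}
\item[(i)] No ample class belongs to $\Sigma(X)$.
\item[(ii)] Assume that $K_X-\lambda A\in\Sigma(X)$ for a K\"ahler class $A$ and some $\lambda\in\mathbb R$. Then $\lambda\geq0$. If $\lambda=0$, then $\kappa(X)=\kappa_\sigma(X)=0$. If $\lambda>0$, then $X$ is of general type.
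\end{itemize}
\end{lem}

\begin{proof}
Write $K_X=P+N$, where $P=P_\sigma(K_X)$ and $N=\sum_i\sigma_i\Gamma_i$ with $\sigma_i>0$. We first prove the following claim.

\smallskip
{\em If $D$ is a pseudo-effective $\mathbb R$-divisor whose class lies in $\Sigma(X)$, and $\sigma_{\Gamma_i}(D)=0$ for all $i$, then $D\equiv0$.}

\smallskip
Write $D\equiv\sum_is_i\Gamma_i$. For small $t>0$, we have
$$K_X\equiv P+tD+\sum_i(\sigma_i-ts_i)\Gamma_i,$$
and the last sum is effective. By the subadditivity of $\sigma_{\Gamma_i}$, we get $\sigma_i\leq\sigma_i-ts_i$. So $s_i\leq0$ for all $i$. Then both $D$ and $-D$ are pseudo-effective, and the claim follows.

Part (i) is a special case of the claim. For (ii), note that if $\lambda\neq0$, then $A$ lies in the real N\'eron--Severi space, so it is the class of an ample $\mathbb R$-divisor.

If $\lambda\leq0$, the claim applies to $D=P-\lambda A$ and gives $D\equiv0$. This is impossible for $\lambda<0$, because $D$ is then big. For $\lambda=0$ it says that $P\equiv0$, and we conclude by \ref{say2.1}(b).

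If $\lambda>0$, write $K_X\equiv\lambda A+\sum_is_i\Gamma_i$. For large $t$, we have
$$(1+t)K_X\equiv\lambda A+tP+\sum_i(t\sigma_i+s_i)\Gamma_i,$$
and the last sum is effective. So $K_X$ is big.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.2}]
Let $A$ be the K\"ahler class of $X$. By Proposition \ref{prop5.1}, we have $K_X-\lambda A\in\mathcal E(X)$. If $X$ is not uniruled, then Theorem \ref{thm1.5} gives
$$K_X-\lambda A\in\Sigma(X).$$
Lemma \ref{lem5.2} then shows that $\lambda\geq0$, and that $\kappa(X)$ and $\kappa_\sigma(X)$ have the stated values. In particular, if $\lambda<0$, then $X$ is uniruled and $\kappa(X)=\kappa_\sigma(X)=-\infty$.

It remains to show that $X$ is not uniruled when $\lambda\geq0$. In this case, every pseudo-holomorphic sphere in $M$ has $K_M\cdot\beta=\lambda\,\omega(\beta)\geq0$. By \eqref{eq2.1} with $U_0=M$, for a generic $J$ no nonconstant sphere passes through a generic point. So the point class is inert on $M$. By Proposition \ref{prop5.1}, it is inert on $X$. By the theorem of Koll\'ar and Ruan, $X$ is not uniruled.
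\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.3}]
(i) The last paragraph of the previous proof shows that $X$ is not uniruled. By Proposition \ref{prop5.1} and Theorem \ref{thm1.5}, we have $K_X\in\mathcal E(X)\subset\Sigma(X)$. So $\kappa(X)=0$ by Lemma \ref{lem5.2}.

(ii) Since $b_2(M)=1$, the divisor $K_M$ is anti-ample, numerically trivial, or ample. The second case is covered by (i).

In the first case, $M$ is uniruled. So the point class is not inert on $M$, and hence it is not inert on $X$. Thus a rational curve passes through every point of $X$, and $\kappa(X)=-\infty$.

Assume that $K_M$ is ample. As before, $X$ is not uniruled. Theorem \ref{thm1.5} and Proposition \ref{prop5.1} give surjections
$$H^2(M)\longrightarrow\overline H{}^2(M)\simeq\overline H{}^2(X)\longrightarrow H^2(X)/\Sigma(X)$$
which send $K_M$ to $K_X$. The first space has dimension one. The last one is nonzero by Lemma \ref{lem5.2}(i). So the composite is an isomorphism. Hence $H^2(X)/\Sigma(X)$ is spanned by an ample class $A$, and the image of $K_X$ in it is nonzero. This means that $K_X-\lambda A\in\Sigma(X)$ for some $\lambda\neq0$. By Lemma \ref{lem5.2}(ii), $\lambda>0$ and $X$ is of general type.
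\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.4}]
By weak factorization \cite{akmw}, two birational smooth projective varieties are joined by blow-ups and blow-downs along smooth centers, through smooth projective varieties. So they are deformation birational, and Theorem \ref{thm1.3} applies.
\end{proof}

\begin{rem}\label{rem5.3}
Let $X$ be a smooth projective variety with $\kappa_\sigma(X)=0$, and suppose that $\mathcal E(X)=\Sigma(X)$. Then the point class of $X$ is inert and $K_X\in\mathcal E(X)$. The proof of Theorem \ref{thm1.3}(i) shows that every smooth projective variety deformation birational to $X$ has $\kappa=\kappa_\sigma=0$. So the invariance of the condition $\kappa_\sigma=0$ in full generality would follow from equality in Theorem \ref{thm1.5}. That equality is a nonvanishing statement for Gromov--Witten invariants, which we leave open.
\end{rem}

\begin{thebibliography}{BDPP}

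\bibitem[AKMW]{akmw}
D.~Abramovich, K.~Karu, K.~Matsuki, J.~W{\l}odarczyk, Torification and factorization of birational maps, J. Amer. Math. Soc. \textbf{15} (2002), 531--572.

\bibitem[At]{atoms}
{\em $9\frac12$ Lectures in Atom Theory}, preprint (2026), arXiv:2612.15096.

\bibitem[B]{boucksom}
S.~Boucksom, Divisorial Zariski decompositions on compact complex manifolds, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{37} (2004), 45--76.

\bibitem[BDPP]{bdpp}
S.~Boucksom, J.-P.~Demailly, M.~P\u aun, T.~Peternell, The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem[CL]{cl}
F.~Catanese, C.~LeBrun, On the scalar curvature of Einstein manifolds, Math. Res. Lett. \textbf{4} (1997), 843--854.

\bibitem[CM]{cm}
K.~Cieliebak, K.~Mohnke, Symplectic hypersurfaces and transversality in Gromov--Witten theory, J. Symplectic Geom. \textbf{5} (2007), 281--356.

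\bibitem[ELMNP]{elmnp}
L.~Ein, R.~Lazarsfeld, M.~Musta\c t\u a, M.~Nakamaye, M.~Popa, Asymptotic invariants of base loci, Ann. Inst. Fourier \textbf{56} (2006), 1701--1734.

\bibitem[FQ]{fq}
R.~Friedman, Z.~Qin, On complex surfaces diffeomorphic to rational surfaces, Invent. Math. \textbf{120} (1995), 81--117.

\bibitem[F]{fujino}
O.~Fujino, On subadditivity of the logarithmic Kodaira dimension, J. Math. Soc. Japan \textbf{69} (2017), 1565--1581; Corrigendum, ibid. \textbf{72} (2020), 1181--1187.

\bibitem[FO]{fo}
K.~Fukaya, K.~Ono, Arnold conjecture and Gromov--Witten invariant, Topology \textbf{38} (1999), 933--1048.

\bibitem[G]{gathmann}
A.~Gathmann, Gromov--Witten invariants of blow-ups, J. Algebraic Geom. \textbf{10} (2001), 399--432.

\bibitem[GS]{gs}
V.~Guillemin, S.~Sternberg, Birational equivalence in the symplectic category, Invent. Math. \textbf{97} (1989), 485--522.

\bibitem[HLR]{hlr}
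J.~Hu, T.-J.~Li, Y.~Ruan, Birational cobordism invariance of uniruled symplectic manifolds, Invent. Math. \textbf{172} (2008), 231--275.

\bibitem[IP]{ip}
E.-N.~Ionel, T.~Parker, The symplectic sum formula for Gromov--Witten invariants, Ann. of Math. (2) \textbf{159} (2004), 935--1025.

\bibitem[Ka]{kawamata}
Y.~Kawamata, On the abundance theorem in the case of numerical Kodaira dimension zero, Amer. J. Math. \textbf{135} (2013), 115--124.

\bibitem[Ko]{kollar}
J.~Koll\'ar, Low degree polynomial equations: arithmetic, geometry and topology, European Congress of Mathematics, Vol.~I (Budapest, 1996), Progr. Math. \textbf{168}, Birkh\"auser, 1998, 255--288.

\bibitem[LiR]{li-ruan}
A.-M.~Li, Y.~Ruan, Symplectic surgery and Gromov--Witten invariants of Calabi--Yau 3-folds, Invent. Math. \textbf{145} (2001), 151--218.

\bibitem[L]{junli}
J.~Li, A degeneration formula of GW-invariants, J. Differential Geom. \textbf{60} (2002), 199--293.

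\bibitem[LT]{lt}
J.~Li, G.~Tian, Virtual moduli cycles and Gromov--Witten invariants of general symplectic manifolds, Topics in symplectic $4$-manifolds, Int. Press, 1998, 47--83.

\bibitem[LR]{lr}
T.-J.~Li, Y.~Ruan, Symplectic birational geometry, New perspectives and challenges in symplectic field theory, CRM Proc. Lecture Notes \textbf{49}, Amer. Math. Soc., 2009, 307--326.

\bibitem[MP]{mp}
D.~Maulik, R.~Pandharipande, A topological view of Gromov--Witten theory, Topology \textbf{45} (2006), 887--918.

\bibitem[MS]{ms}
D.~McDuff, D.~Salamon, {\em $J$-holomorphic curves and symplectic topology}, second edition, Amer. Math. Soc., 2012.

\bibitem[N]{nakayama}
N.~Nakayama, {\em Zariski-decomposition and abundance}, MSJ Memoirs \textbf{14}, Mathematical Society of Japan, 2004.

\bibitem[O1]{oai1}
OpenAI, Orbifold and logarithmic Iitaka subadditivity, preprint (2026), github.com/openai/math.

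\bibitem[O2]{oai2}
OpenAI, Log abundance in characteristic zero, preprint (2026), github.com/openai/math.

\bibitem[R]{ruan}
Y.~Ruan, Virtual neighborhoods and pseudo-holomorphic curves, Turkish J. Math. \textbf{23} (1999), 161--231.

\bibitem[W]{wu}
J.~Wu, On the symplectic deformation invariance of Kodaira dimension for threefolds, preprint (2026), arXiv:2611.37066.

\end{thebibliography}

\end{document}
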